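\documentclass[]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}

\title{From Single Orbits to Interleaved Planes: An Orbit-Aware Analysis of the Collision-Free Capacity of a Satellite Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satellites at a common altitude move on great circles, and any two of these circles cross. The capacity of such a shell is the largest number of satellites that stay at least an angle $\delta$ apart at all times. Existing analytical designs hold a number of satellites proportional to $\delta^{-1}$, whereas the area of the shell allows a number proportional to $\delta^{-2}$. We analyze a random benchmark by dividing the competitors of each satellite into same-orbit and other-orbit groups, a decomposition recently used to analyze service regions, and then turn to deterministic designs. For every fixed number $P\geq2$ of orbital planes, we prove that the capacity is $(\pi P+o(1))/\delta$. For shells with a common inclination, we prove that the capacity is linear in $1/\delta$ if and only if the orbits are polar or equatorial. At every other inclination, it lies between constant multiples of $\delta^{-1.075}$ and $\delta^{-4/3}$, so the linear law and the area law both fail. With unrestricted inclinations, we construct constellations of at least $1.29\,\delta^{-3/2}$ satellites. It follows that single-inclination designs, including all Walker constellations, fall short of the shell capacity by a power of $\delta$. The exact growth exponents remain open.
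\end{abstract}

\begin{IEEEkeywords}
Cox point processes, low-Earth-orbit satellite networks, minimum separation, orbital capacity, slotting architectures, Walker constellations.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}
\subsection{Motivation}
The performance of a low Earth orbit (LEO) network improves as satellites are added, mainly because each satellite then serves fewer users~\cite{choiService}. Densification has a physical limit, however, since the satellites must not collide. A slotting architecture addresses this limit by assigning trajectories that keep a prescribed distance from one another at all times~\cite{arnasSlotting}. The basic design question is how many such trajectories one altitude can hold.

Let $\delta$ be the required angular separation. One orbit holds about $2\pi/\delta$ satellites, and a motionless packing of the sphere holds on the order of $\delta^{-2}$. Motion makes the second value doubtful. Two orbits always intersect, so a satellite must avoid traffic from every other orbit during each revolution, however distant that traffic is at a given instant.

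A satellite thus faces two kinds of competitors. A same-orbit competitor stays at a constant distance. An other-orbit competitor approaches near the crossings, and its closest approach depends on the timing of the two orbits. We show that this timing can be arranged for many orbits at once, and that doing so changes the order of growth of the capacity.

\subsection{Related Work}
Arnas, Lifson, Linares, and Avenda\~no~\cite{arnasSlotting} formulated the slotting problem. They examined random constellations, two-dimensional lattice Flower constellations, and unions of the latter. For circular orbits, these Flower constellations coincide with Walker constellations~\cite{walker,arnasCapacity}. A closed expression for the closest approach of two satellites, and a search method for Flower constellations up to a given size, appear in~\cite{avendano}. Such searches produce good designs at specified separations but do not determine how the capacity grows.

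The closest analytical result is due to Arnas and Linares~\cite{arnasCapacity}. They place all satellites on a trajectory that does not intersect itself in a rotating frame. At a fixed inclination, the resulting capacity estimate is proportional to $1/\delta$. At the other extreme, the shell area divided by the squared separation is used as an order-of-magnitude capacity, for example in~\cite{indermuehle}. We know of no earlier proof that the capacity grows faster than $1/\delta$, or that a shell of a general common inclination falls below the area law.

Our random benchmark comes from stochastic geometry. The Cox model of Choi and Baccelli~\cite{choiBaccelli} draws random orbits and then populates each of them. Choi~\cite{choiService} used its Palm distribution to split the competitors of a satellite into same-orbit and other-orbit groups. This split writes the probability that a ground location is retained as a product of two void probabilities. It also shows that service regions depend on how satellites are allocated to planes. That work considers a snapshot and does not address separation between satellites. We apply the same split to a constraint that must hold throughout the motion to analyze a random constellation.

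Our deterministic designs draw on three ideas from combinatorics. Ruzsa~\cite{ruzsa} restricted digits to build large sets of integers without perfect-power differences, and we use his construction for cubes. The four-class parity pattern in Lemma~\ref{lem:digits} is the affine part of the classical ovoid of the symplectic quadrangle over the two-element field~\cite{payneThas}. Finally, Hunter, Pohoata, Verstraete, and Zhang~\cite{hunter} converted Ruzsa sets and other integer configurations into well-separated point--line pairs, improving a self-affine construction of Logunov and Zakharov~\cite{logunov}. We pass from integers to distances in a similar way. The nearest finite-field counterpart of our problem concerns partial ovoids, for which Ceria, De Beule, Pavese, and Smaldore~\cite{ceria} obtained about $q^{3/2}/3$ points when $q$ is an odd square not divisible by three. Their construction uses a subfield and does not provide a metric separation.

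\subsection{Contributions}
The paper establishes four results.
\begin{itemize}
\item \textbf{Retention under independent phases.}
We compute the probability that the typical satellite of the Cox model never comes within $\delta$ of another satellite. The mean number of such satellites is at most $\pi/(e\delta)$ for every allocation across planes.

\item \textbf{Exact asymptotic capacity of a fixed number of planes.}
The capacity of $P\geq2$ planes is $(\pi P+o(1))/\delta$. Each plane therefore contributes half of a full orbit. The limit is attained at any prescribed common inclination that is neither polar nor equatorial.

\item \textbf{Growth at a common inclination.}
Polar and equatorial shells hold exactly $\lfloor2\pi/\delta\rfloor$ satellites. At every other inclination, the capacity is $\Omega(\delta^{-1.075})$ and $O(\delta^{-4/3})$. This settles, for each inclination, whether the linear law or the area law holds.

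\item \textbf{Mixed inclinations and Walker comparison.}
An unrestricted shell holds at least $1.29\,\delta^{-3/2}$ satellites. Optimized Walker constellations are superlinear at almost every inclination, but they reach only a fraction $O(\delta^{1/6})$ of the shell capacity.
\end{itemize}
We do not determine the exact exponent in the last two results. For the unrestricted shell, the best upper bound we have is still the area bound.

\subsection{Organization}
Section~\ref{sec:model} specifies the motion and defines the capacities. Section~\ref{sec:analysis} proves the results in the order listed above. Section~\ref{sec:conclusion} states the remaining questions.

\section{System Model}
\label{sec:model}
\subsection{Spatial Model}
We scale the shell to the unit sphere and the orbital period to $2\pi$. All orbits are circular and unperturbed. Let $R_1(\cdot)$ and $R_3(\cdot)$ denote rotations about the first and third coordinate axes. A satellite with ascending node $\theta$, inclination $\phi\in[0,\pi]$, and phase $\omega$ has the trajectory
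\begin{equation}
X(t)=G\,n(t),\qquad G=R_3(\theta)R_1(\phi)R_3(\omega),
\label{eq:trajectory}
\end{equation}
where $n(t)=(\cos t,\sin t,0)$. Every rotation $G$ defines a satellite. Its orbit is the oriented great circle with pole $G(0,0,1)^\top$. Satellites that traverse one circle in opposite directions collide, so a collision-free constellation has one orbit per occupied plane.

We represent $G$ by a unit quaternion $q=q_0+q_1\qi+q_2\qj+q_3\qk$, which is unique up to sign. For \eqref{eq:trajectory}, we may take $q=e^{\qk\theta/2}e^{\qi\phi/2}e^{\qk\omega/2}$.

Two families serve as references. In the Cox constellation $\Phi$, the poles form a uniform Poisson process on the sphere with mean $\lambda$. Each orbit carries an independent Poisson process of phases with intensity $\mu/(2\pi)$. This is the model of~\cite{choiBaccelli,choiService} with an independent fair choice of direction on each orbit. A Walker constellation has a common inclination, nodes $2\pi i/P$, and phases $2\pi m/S+2\pi Fi/(PS)$, where $0\leq i<P$, $0\leq m<S$, and $F$ are integers.

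\subsection{Separation and Conflicts}
The closest approach of two satellites is
\begin{equation}
d(X,X')=\min_{t\in\mathbb R}\arccos\big(X(t)^\top X'(t)\big).
\end{equation}
Fix $\delta\in(0,\pi]$ and write $s=\sin(\delta/2)$. Two satellites \emph{conflict} if $d(X,X')<\delta$. A constellation is \emph{$\delta$-separated} if it has no conflict. For $x\in\mathbb R$, let $\langle x\rangle=\dist(x,2\pi\mathbb Z)\in[0,\pi]$. Two satellites on one orbit satisfy $d(X,X')=\langle\omega'-\omega\rangle$.

\subsection{Performance Measures}
\subsubsection{Shell Capacity}
The capacity $\cN(\delta)$ is the largest size of a $\delta$-separated constellation. One orbit holds $\lfloor2\pi/\delta\rfloor$ satellites. At any instant, the Voronoi cells of a $\delta$-separated constellation partition the sphere, and each cell contains a cap of radius $\delta/2$. Hence
\begin{equation}
\left\lfloor\frac{2\pi}{\delta}\right\rfloor
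\leq\cN(\delta)\leq\frac{2}{1-\cos(\delta/2)}\sim\frac{16}{\delta^2}.
\label{eq:trivial}
\end{equation}

\subsubsection{Constrained Capacities}
We write $\cN_P(\delta)$ for the capacity with at most $P$ orbits, $\cN^\phi(\delta)$ for the capacity when all orbits have inclination $\phi$, and $\cN^\phi_{\rm W}(\delta)$ for the capacity among Walker constellations of inclination $\phi$. The orbits may depend on $\delta$. Unless stated otherwise, limits are taken as $\delta\to0$.

\subsubsection{Retained Population}
A satellite of $\Phi$ is \emph{retained} if it conflicts with no other satellite of $\Phi$. This is Mat\'ern's first thinning rule~\cite{matern} applied to trajectories. The retained satellites are $\delta$-separated, and $\bar N(\lambda,\mu)$ denotes their mean number.

\section{Performance Analysis}
\label{sec:analysis}

\subsection{Analysis of the Retained Population}
We first reduce the closest approach to a condition on phases. Closed expressions for this distance are known~\cite{avendano,arnasCapacity}. We derive them here because Theorem~\ref{thm:mixed} needs the bilinear version. For $q,q'\in\mathbb R^4$, define
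\begin{equation}
\sigma(q,q')=q_0q_3'-q_3q_0'+q_2q_1'-q_1q_2'.
\label{eq:sigma}
\end{equation}

\begin{lemma}[Closest approach]
\label{lem:distance}
Let $X$ and $X'$ have unit quaternions $q$ and $q'$, and let $d=d(X,X')$.

(i) We have $\sin(d/2)=|\sigma(q,q')|$.

(ii) Fix two orbits and a phase origin on each. Let $\iota$ be the angle between their poles, and set $c=\cos(\iota/2)$. There is an offset $\vartheta$ such that, for all phases $\omega$ on the first orbit and $\omega'$ on the second,
\begin{equation}
\sin\frac d2=c\sin\frac D2,\qquad D=\langle\omega'-\omega+\vartheta\rangle.
\label{eq:offset}
\end{equation}
In particular,
\begin{equation}
\frac{2c}{\pi}D\leq2c\sin\frac D2\leq d\leq D.
\label{eq:compare}
\end{equation}

(iii) Suppose that both orbits have inclination $\phi$. Set $\kappa=\cos\phi$, $x=\theta'-\theta$, and $y=\omega'-\omega$. Then
\begin{equation}
\sin\frac d2=\left|\cos\frac x2\sin\frac y2+\kappa\sin\frac x2\cos\frac y2\right|.
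\label{eq:common}
\end{equation}
For $|x|<\pi$, \eqref{eq:offset} holds with $c^2=1-(1-\kappa^2)\sin^2(x/2)$ and
\begin{equation}
\vartheta=g(x)=2\arctan\big(\kappa\tan(x/2)\big).
\label{eq:g}
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Bilinear form.}
The relative rotation $G^{-1}G'$ has quaternion $r=\bar qq'$, whose $\qk$-component is $r_3=\sigma(q,q')$. This rotation displaces a unit vector $n$ by a chord of length $2\|(r_1,r_2,r_3)\times n\|$. Thus
\[
\tfrac14\|X(t)-X'(t)\|^2=r_3^2+(r_1\sin t-r_2\cos t)^2.
\]
The second term vanishes for some $t$. An angle $d$ has chord length $2\sin(d/2)$, which proves (i).

\emph{Two orbits.}
Now let $r$ be the relative quaternion of the two satellites with zero phases. For phases $\omega$ and $\omega'$, the relative quaternion is $e^{-\qk\omega/2}re^{\qk\omega'/2}$. Multiplication by these exponentials preserves the span of $1,\qk$ and the span of $\qi,\qj$. Write $r_0+r_3\qk=ce^{\qk\vartheta/2}$ with $c\geq0$. The $\qk$-component is then $c\sin((\omega'-\omega+\vartheta)/2)$. The last diagonal entry of the relative rotation is
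\[
\cos\iota=r_0^2+r_3^2-r_1^2-r_2^2=2c^2-1,
\]
so $c=\cos(\iota/2)$. This gives \eqref{eq:offset}. The bounds \eqref{eq:compare} follow from $c\leq1$ and $2u/\pi\leq\sin u\leq u$ on $[0,\pi/2]$.

\emph{Common inclination.}
In this case,
\begin{align*}
r&=e^{-\qi\phi/2}e^{\qk x/2}e^{\qi\phi/2}\\
&=\cos(x/2)+\sin(x/2)(\qk\cos\phi+\qj\sin\phi).
\end{align*}
Substituting $r_0=\cos(x/2)$ and $r_3=\kappa\sin(x/2)$ in the previous step proves (iii).
\end{IEEEproof}

By Lemma~\ref{lem:distance}, a satellite excludes one interval of phases on every orbit, including its own. The next lemma describes the satellites that may occupy these intervals in the Cox model.

\begin{lemma}[Palm distribution~\cite{choiBaccelli,choiService}]
\label{lem:palm}
Under the Palm distribution of $\Phi$ at a satellite $X_0$, the other satellites form the union of two independent processes. One is a copy of $\Phi$. The other is a Poisson process of phase intensity $\mu/(2\pi)$ on the orbit of $X_0$.
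\end{lemma}

\begin{IEEEproof}
The oriented orbits, marked by their phase processes, form a Poisson process. The Mecke equation for this process shows that the orbits other than the selected one form an independent copy of $\Phi$. A second application, to the phases on the selected orbit, gives the other process.
\end{IEEEproof}

\begin{theorem}[Retention under independent phases]
\label{thm:cox}
Let $\psi(c)=\arcsin(\min\{1,s/c\})$, and define
\begin{align}
\varrho_{\rm intra}&=e^{-\mu\delta/\pi},\\
\varrho_{\rm inter}&=\exp\left(-\lambda\int_0^1\big(1-e^{-2\mu\psi(c)/\pi}\big)\,2c\diff c\right).
\end{align}
For all $\lambda,\mu>0$,
\begin{equation}
\bar N(\lambda,\mu)=\lambda\mu\,\varrho_{\rm intra}\varrho_{\rm inter}\leq\frac{\pi}{e\delta}.
\label{eq:cox}
\end{equation}
\end{theorem}

\begin{IEEEproof}
\emph{Same-orbit competitors.}
The phases that conflict with $X_0$ on its own orbit form an interval of length $2\delta$. This interval is empty with probability $\varrho_{\rm intra}$.

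\emph{Other-orbit competitors.}
By \eqref{eq:offset}, the conflicting phases on another orbit form an interval of length $4\psi(c)$. It is empty with probability $e^{-2\mu\psi(c)/\pi}$. For a uniform pole, $\cos\iota$ is uniform on $[-1,1]$, so $c$ has density $2c$ on $[0,1]$. The number of other orbits that carry a conflicting satellite is therefore Poisson, and it is zero with probability $\varrho_{\rm inter}$.

Lemma~\ref{lem:palm} and the Campbell--Mecke formula give the equality in \eqref{eq:cox}. For the inequality, set $a=\mu\delta/\pi$. Since $\psi(c)\geq\delta/2$, we have $\varrho_{\rm inter}\leq e^{-\lambda(1-e^{-a})}$. Using $ue^{-u}\leq1/e$ gives
\[
\bar N(\lambda,\mu)\leq\frac{\mu}{e(e^a-1)}\leq\frac{\mu}{ea}=\frac{\pi}{e\delta}.
\]
\end{IEEEproof}

\begin{remark}[Role of the offsets]
The offset $\vartheta$ does not appear in Theorem~\ref{thm:cox} because Poisson phases are invariant under shifts. Under this thinning rule, additional planes do not even recover the population of one full orbit. The designs below treat the two groups of competitors differently. They exclude same-orbit conflicts through spacing, and they exclude other-orbit conflicts by choosing offsets that move each forbidden interval into a gap.
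\end{remark}

\subsection{Analysis of a Fixed Number of Planes}
Two orbits with equally spaced satellites can be phased so that their satellites alternate at the crossings. With $P$ orbits, there are $P(P-1)/2$ crossing conditions but only $P-1$ relative phases. We obtain the missing freedom from the nonlinearity of the offset.

The function $g$ in \eqref{eq:g} is odd and analytic on $(-\pi,\pi)$, with $g'(x)=\kappa/(1-(1-\kappa^2)\sin^2(x/2))$. Hence there is a constant $K>0$ such that
\begin{equation}
|g(x)-\kappa x-\beta x^3|\leq K|x|^5,\qquad|x|\leq1,
\label{eq:taylor}
\end{equation}
where $\beta=\kappa(1-\kappa^2)/12$. The coefficient $\beta$ vanishes exactly when $\phi\in\{0,\pi/2,\pi\}$.

We use two forms of Kronecker's theorem~\cite[Ch.~XXIII]{hardyWright}. If $\xi_1,\dots,\xi_m$ are linearly independent over $\mathbb Q$, then $\{t\xi:t\in\mathbb R\}$ is dense in $(\mathbb R/\mathbb Z)^m$. If $1,\xi_1,\dots,\xi_m$ are linearly independent over $\mathbb Q$, then $\{S\xi:S=1,2,\dots\}$ is dense as well.

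\begin{theorem}[Capacity of $P$ planes]
\label{thm:planes}
For every $P\geq2$, we have $\cN_P(\delta)\leq\pi P/\delta$ and
\begin{equation}
\lim_{\delta\to0}\delta\,\cN_P(\delta)=\pi P.
\label{eq:planes}
\end{equation}
The limit is unchanged if all orbits must have a prescribed inclination $\phi\notin\{0,\pi/2,\pi\}$.
\end{theorem}

\begin{IEEEproof}
\emph{Upper bound.}
Let the orbits carry $n_1,\dots,n_P$ satellites, allowing empty orbits. Choose two orbits $i\neq i'$ with offset $\vartheta$. On a circle of length $2\pi$, mark the phases of the first orbit and the phases of the second shifted by $\vartheta$. Marks from the same orbit are at least $\delta$ apart. Marks from different orbits are also at least $\delta$ apart, because $D\geq d\geq\delta$ by \eqref{eq:compare}. Thus $n_i+n_{i'}\leq2\pi/\delta$. Summing over the pairs $(1,2),(2,3),\dots,(P,1)$ gives $\sum_in_i\leq\pi P/\delta$.

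\emph{Choice of planes.}
Fix $\epsilon\in(0,1/4)$ and algebraically independent reals $x_1,\dots,x_P$. For $i<i'$, the monomial $x_ix_{i'}^2$ occurs in $(x_{i'}-x_i)^3$ and in none of the other such cubes. The $P(P-1)/2$ cubes are therefore linearly independent over $\mathbb Q$. Multiplying all $x_i$ by $t^{1/3}$ multiplies the cubes by $t$. By Kronecker's theorem, we may thus assume that
\begin{equation}
\dist\big((x_{i'}-x_i)^3,\mathbb Z\big)\geq\tfrac12-\epsilon,\qquad i\neq i'.
\label{eq:half}
\end{equation}
For a large integer $S$, set $L=2\pi/S$ and let $\eta$ be the real solution of $\beta\eta^3=L$. Use inclination $\phi$ with the nodes and phases
\[
\theta_i=\eta x_i,\qquad\omega_{i,m}=-\kappa\theta_i+mL,\qquad0\leq m<S.
\]

\emph{Same-orbit competitors.}
These satellites are at least $L$ apart.

\emph{Other-orbit competitors.}
The term $-\kappa\theta_i$ cancels the linear part of the offset. Since $\eta=O(L^{1/3})$, \eqref{eq:taylor} gives, as $S\to\infty$,
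\begin{multline*}
\omega_{i',m'}-\omega_{i,m}+g(\theta_{i'}-\theta_i)\\
=L\big(m'-m+(x_{i'}-x_i)^3\big)+O(L^{5/3}),
\end{multline*}
uniformly in $m$ and $m'$. Because $2\pi\mathbb Z\subseteq L\mathbb Z$, \eqref{eq:half} implies $D\geq(\frac12-\epsilon)L-O(L^{5/3})$. Also, $c\to1$ for every pair of orbits. By \eqref{eq:compare}, $d\geq(\frac12-2\epsilon)L$ for all sufficiently large $S$.

For small $\delta$, the choice $S=\lfloor(1-4\epsilon)\pi/\delta\rfloor$ therefore gives a $\delta$-separated constellation of $PS$ satellites. Letting $\delta\to0$ and then $\epsilon\to0$ proves \eqref{eq:planes}.
\end{IEEEproof}

\subsection{Analysis of a Common Inclination}
Theorem~\ref{thm:planes} already shows that $\delta\,\cN^\phi(\delta)\to\infty$ when $\beta\neq0$, but it gives no rate. To gain a power of $\delta$, we let the number of planes grow and replace equal spacing by Ruzsa's digit pattern~\cite{ruzsa}.

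\begin{theorem}[Capacity at a common inclination]
\label{thm:inclination}
Let $\gamma=1+\frac2{15}\log_73>1.075$.

(i) If $\phi\in\{0,\pi/2,\pi\}$, then $\cN^\phi(\delta)=\lfloor2\pi/\delta\rfloor$.

(ii) For every other $\phi$, there is $C_\phi>0$ such that $\cN^\phi(\delta)\geq C_\phi\delta^{-\gamma}$ for all sufficiently small $\delta$.

(iii) For every $\phi$ and $\delta$, we have $\cN^\phi(\delta)\leq44\,s^{-4/3}$.
\end{theorem}

\begin{IEEEproof}
\emph{Polar and equatorial shells.}
For $\phi=0$ or $\phi=\pi$, there is only one orbit. For $\phi=\pi/2$, \eqref{eq:common} gives $d\leq\langle\omega'-\omega\rangle$, so all phases must be $\delta$ apart on one circle. A single orbit attains the resulting bound. This proves (i).

\emph{Construction.}
Assume $\beta\neq0$, and choose $C_0>0$ with $8K|\beta|^{-5/3}C_0^5\leq1$. Let $H=7^j$ be the largest power of seven not exceeding $C_0\delta^{-2/15}$. Let $M$ be the largest multiple of $H^3$ not exceeding $\pi/(2\delta)$. Since $H^3=O(\delta^{-2/5})$, we have $M\geq\pi/(4\delta)$ for small $\delta$. Hence $L=2\pi/M$ satisfies $4\delta\leq L\leq8\delta$. Define $\eta$ by $\beta\eta^3=L$. Then $|\eta|H=O(\delta^{1/5})$, which is at most one for small $\delta$, and
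\begin{equation}
K(|\eta|H)^5\leq K|\beta|^{-5/3}L\,(8\delta)^{2/3}C_0^5\delta^{-2/3}\leq\frac L2.
\label{eq:error}
\end{equation}

Let $\mathcal R$ consist of the integers $0\leq m<M$ whose base-seven digits in positions $0,3,\dots,3(j-1)$ belong to $\{0,2,4\}$. Since $7^{3j}$ divides $M$, we have $|\mathcal R|=(3/7)^jM$. Use the nodes and phases
\[
\theta_i=\eta i,\qquad\omega_{i,m}=-\kappa\theta_i+mL,
\]
for integers $0\leq i<H$ and $m\in\mathcal R$. For distinct pairs $(i,m)$ and $(i',m')$, set
\[
J=m'-m+(i'-i)^3.
\]
We claim that $M$ does not divide $J$.

\emph{Same-orbit competitors.}
If $i=i'$, then $0<|J|<M$.

\emph{Other-orbit competitors.}
If $i\neq i'$, write $i'-i=7^\ell h$ with $7\nmid h$ and $0\leq\ell<j$. If $M$ divided $J$, we would have
\[
m-m'\equiv7^{3\ell}h^3\pmod{7^{3\ell+1}}.
\]
The digits of $m$ and $m'$ would then agree below position $3\ell$, and their digits in position $3\ell$ would differ by $h^3\equiv\pm1$ modulo seven. No two elements of $\{0,2,4\}$ have such a difference. This proves the claim.

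It follows that $\langle LJ\rangle\geq L$. By \eqref{eq:taylor} and \eqref{eq:error}, the quantity $\omega_{i',m'}-\omega_{i,m}+g(\theta_{i'}-\theta_i)$ is within $L/2$ of $LJ$. Thus $D\geq L/2$. Moreover, $c\geq\cos(1/2)>\pi/4$, so \eqref{eq:compare} gives $d\geq L/4\geq\delta$. The number of satellites is
\[
H|\mathcal R|=H^{\log_73}M\geq\left(\frac{C_0}{7}\right)^{\log_73}\frac\pi4\,\delta^{-\gamma},
\]
which proves (ii).

\emph{Upper bound.}
We assign to each satellite an exclusive region in the torus of pairs $(\theta,\omega)$, whose area is $4\pi^2$. The expression inside the absolute value in \eqref{eq:common} equals
\[
f(x,y)=\frac{1+\kappa}2\sin\frac{y+x}2+\frac{1-\kappa}2\sin\frac{y-x}2.
\]
The inequality $|\sin u-u|\leq|u|^3/6$ gives
\[
|f(x,y)|\leq\frac{|y+\kappa x|}2+\frac16\left(\frac{|x|+|y|}2\right)^3.
\]
Consider the centrally symmetric parallelogram
\[
\mathcal K=\{(x,y):|x|<0.9s^{1/3},\ |y+\kappa x|<s\}.
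\]
Since $s\leq1$, its points satisfy $|y|<1.9s^{1/3}$. Hence $|f|<s/2+1.4^3s/6<s$ on $\mathcal K$. Two satellites whose parameters differ by an element of $\mathcal K$ modulo $2\pi$ therefore conflict.

Consequently, the translates of $\mathcal K/2$ centered at the satellites of a $\delta$-separated constellation are disjoint. Each translate embeds in the torus, because $\mathcal K$ contains no nonzero point of $(2\pi\mathbb Z)^2$, and each has area $0.9s^{4/3}$. There are at most $4\pi^2/(0.9s^{4/3})<44s^{-4/3}$ of them. This proves (iii).
\end{IEEEproof}

\begin{remark}[Common drift]
\label{rem:drift}
Expression \eqref{eq:common} depends only on differences of nodes and differences of phases. The designs in Theorems~\ref{thm:planes} and~\ref{thm:inclination} therefore remain separated under any drift of these angles that is common to all satellites. The first-order secular effect of Earth oblateness on circular orbits of equal radius and inclination is such a drift.
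\end{remark}

\subsection{Analysis of the Unrestricted Shell}
When the inclination is free, Lemma~\ref{lem:distance}(i) lets us work with a bilinear expression and avoid the Taylor error. For $v,v'\in\mathbb R^2$, write $v\wedge v'=v_1v_2'-v_2v_1'$. For $p=(v,z)$ and $p'=(v',z')$ in $\mathbb R^2\times\mathbb R$, define
\begin{equation}
B(p,p')=z'-z+v\wedge v'.
\label{eq:B}
\end{equation}
We call the set of points with a given $v$ a \emph{track}. Expression \eqref{eq:B} has the form of a phase difference plus an offset, as in \eqref{eq:offset}. Tracks thus take the place of orbits in the argument, although the satellites of one track will generally lie on different physical orbits.

In this model, four tracks can be interleaved exactly. Lemma~\ref{lem:digits} repeats that arrangement at every binary scale. Each step multiplies the number of tracks by four and halves the density on each track.

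\begin{lemma}[Repeated interleaving]
\label{lem:digits}
For every $j\geq0$, there is a set $\mathcal A_j\subset\{0,\dots,2^j-1\}^2\times\mathbb Z$ with $8^j$ elements such that
\begin{equation}
B(p,p')\not\equiv0\pmod{4^j}
\label{eq:digits}
\end{equation}
for all distinct $p,p'\in\mathcal A_j$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal A_0$ consist of the origin. For $a\in\{0,1\}^2$, set $\chi(a)=0$ if $a=(0,0)$ and $\chi(a)=1$ otherwise. For $b\in\{0,1\}$, define
\[
T_{a,b}(v,z)=\big(a+2v,\ \chi(a)+2b+4z-2\,a\wedge v\big).
\]
Let $\mathcal A_{j+1}$ consist of all $T_{a,b}(p)$ with $p\in\mathcal A_j$. Their tracks lie in the required range. For distinct triples $(a,b,p)$ and $(a',b',p')$, put $\widetilde B=B(T_{a,b}(p),T_{a',b'}(p'))$.

\emph{Competitors from another class.}
Suppose that $a\neq a'$. Then
\[
\widetilde B\equiv\chi(a')-\chi(a)+a\wedge a'\pmod2.
\]
If one of $a,a'$ is zero, the values of $\chi$ differ and $a\wedge a'=0$. If both are nonzero, the values of $\chi$ agree and $a\wedge a'=\pm1$. In both cases, $\widetilde B$ is odd.

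\emph{Competitors from the same class.}
Suppose that $a=a'$. The identity
\[
(a+2v)\wedge(a+2v')=2\,a\wedge(v'-v)+4\,v\wedge v'
\]
gives $\widetilde B=2(b'-b)+4B(p,p')$. If $b\neq b'$, then $\widetilde B\equiv2\pmod4$. Otherwise $p\neq p'$, and the induction hypothesis shows that $4^{j+1}$ does not divide $\widetilde B$.

Thus $\widetilde B\not\equiv0\pmod{4^{j+1}}$ in every case. Since $B$ vanishes on equal arguments, the $8^{j+1}$ points are distinct.
\end{IEEEproof}

\begin{theorem}[Capacity with mixed inclinations]
\label{thm:mixed}
For every $\delta\in(0,\pi]$,
\begin{equation}
\cN(\delta)\geq\frac67\sqrt{\frac27}\,s^{-3/2}\geq\frac{24}{7\sqrt7}\,\delta^{-3/2}>1.29\,\delta^{-3/2}.
\label{eq:mixed}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $H=2^j$ be the largest power of two with $H^2s<8/7$. Since $s\leq1$, we have $j\geq0$. Set $\rho=H^2s\in[2/7,8/7)$ and $W=1/s-H^2/2>0$.

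\emph{Selection of points.}
Let $v_0=\frac{H-1}2(1,1)$, and fix $\tau\in[0,H^2)$. For $p=(v,z)\in\mathcal A_j$ and $m\in\mathbb Z$, define
\[
w=v-v_0,\qquad\zeta=z+v_0\wedge v+H^2m+\tau.
\]
Then $\|w\|^2\leq H^2/2$. Since $w\wedge w'=v\wedge v'-v_0\wedge(v'-v)$, we have
\begin{equation}
\zeta'-\zeta+w\wedge w'=B(p,p')+H^2(m'-m).
\label{eq:integer}
\end{equation}
By Lemma~\ref{lem:digits}, this is a nonzero integer whenever $(p,m)\neq(p',m')$.

Keep the pairs $(p,m)$ with $|\zeta|\leq W/2$. If $\tau$ is uniform, each of the $H^3$ points $p$ contributes $W/H^2$ pairs on average. We can therefore fix $\tau$ so that at least $HW$ pairs are kept.

\emph{Conversion to satellites.}
Put $A=\sqrt{W/2}$. To each kept pair, assign the vector
\[
u=(A,\ w_2,\ w_1,\ \zeta/A)
\]
and the satellite with unit quaternion $u/\|u\|$. We have
\[
\|u\|^2\leq\frac W2+\frac{H^2}2+\frac W2=\frac1s.
\]
By \eqref{eq:sigma}, $\sigma(u,u')$ is the left side of \eqref{eq:integer}. For two distinct kept pairs, Lemma~\ref{lem:distance}(i) now gives
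\[
\sin\frac d2=\frac{|\sigma(u,u')|}{\|u\|\,\|u'\|}\geq s.
\]
The satellites are thus distinct and $\delta$-separated.

\emph{Population.}
Their number is at least
\[
HW=s^{-3/2}\sqrt\rho\,(1-\rho/2).
\]
The function $\sqrt\rho\,(1-\rho/2)$ is concave and equals $\frac67\sqrt{2/7}$ at both $\rho=2/7$ and $\rho=8/7$. This proves the first inequality in \eqref{eq:mixed}. The second follows from $s\leq\delta/2$.
\end{IEEEproof}

As an illustration, take a shell of radius $6921$~km and a separation of $1$~km along the shell. One orbit holds $43{,}485$ satellites, whereas Theorem~\ref{thm:mixed} provides more than $740{,}000$. This count applies to unperturbed motion. Orbits with different inclinations precess at different rates, so Remark~\ref{rem:drift} does not extend to this design.

\begin{remark}[Limit of the integer model]
A different choice of digits cannot improve the exponent. Let $H$ and $W$ be positive integers, and consider integer points in $[0,H)^2\times[0,W)$ with $B\neq0$ on all distinct pairs. Two points with the same values of $v_2$ and $z-v_1v_2$ have $B=0$. The set therefore has at most $H(W+H^2)$ elements, which is $O(s^{-3/2})$ when $W+H^2=O(1/s)$. This argument does not bound arbitrary constellations.
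\end{remark}

\subsection{Comparison with Walker Constellations}
The planes in Theorem~\ref{thm:planes} draw together as $\delta$ decreases. Interleaving is also possible for the evenly spread planes of a Walker constellation, provided that the number of satellites per plane is chosen suitably.

\begin{corollary}[Walker capacity]
\label{cor:walker}
For all but countably many inclinations,
\begin{equation}
\lim_{\delta\to0}\delta\,\cN^\phi_{\rm W}(\delta)=\infty.
\label{eq:walker_lower}
\end{equation}
For every inclination and every $\delta$,
\begin{equation}
\cN^\phi_{\rm W}(\delta)\leq\cN^\phi(\delta)\leq100\,s^{1/6}\,\cN(\delta).
\label{eq:walker_upper}
\end{equation}
\end{corollary}

\begin{IEEEproof}
Inequality \eqref{eq:walker_upper} follows from Theorems~\ref{thm:inclination}(iii) and~\ref{thm:mixed}, since $\frac67\sqrt{2/7}>0.44$.

For \eqref{eq:walker_lower}, let $P=2m+1\geq3$. For $1\leq k\leq m$, set $t_k=\tan(\pi k/P)$ and
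\[
\xi_k(\kappa)=\frac{g(2\pi k/P)}{2\pi}=\frac{\arctan(\kappa t_k)}\pi.
\]
The derivatives of these functions of $\kappa$ have distinct complex poles. Hence no nontrivial integer combination of $1,\xi_1,\dots,\xi_m$ vanishes identically. Each such combination is analytic on $\mathbb R$ and has finitely many zeros in $[-1,1]$. Outside a countable set of inclinations, the numbers $1,\xi_1,\dots,\xi_m$ are therefore linearly independent over $\mathbb Q$ for every odd $P$. Fix such an inclination. In particular, $\kappa\neq0$.

Let $U=(1/4,3/4)^m\subset(\mathbb R/\mathbb Z)^m$, and call $S$ admissible if $S\xi\in U$. By Kronecker's theorem, the open sets $U-n\xi$ with $n\geq1$ cover the torus. Finitely many of them suffice, so the admissible integers have bounded gaps.

Take the Walker constellation with $P$ planes, an admissible $S$, and $F=0$. Same-orbit satellites are at least $2\pi/S$ apart. For two different orbits, the node difference is $\pm2\pi k/P$ modulo $2\pi$ for some $1\leq k\leq m$. The offset is then $\pm2\pi\xi_k$, and all phase differences are multiples of $2\pi/S$. Thus $D\geq\pi/(2S)$. Since $c\geq|\kappa|$, \eqref{eq:compare} gives $d\geq|\kappa|/S$.

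Choosing the largest admissible $S\leq|\kappa|/\delta$ shows that $\liminf_{\delta\to0}\delta\,\cN^\phi_{\rm W}(\delta)\geq|\kappa|P$. Since $P$ is an arbitrary odd integer, \eqref{eq:walker_lower} follows.
\end{IEEEproof}

Applying \eqref{eq:walker_upper} to each inclination separately shows that an optimal constellation uses at least $s^{-1/6}/100$ inclinations. A union of a bounded number of Walker constellations therefore attains a vanishing fraction of the capacity. This comparison is asymptotic. Its constants do not rank our designs against numerically optimized Walker constellations at present operational separations.

\section{Conclusion}
\label{sec:conclusion}
We studied the collision-free capacity of a satellite shell. With independent phases, removing all conflicting satellites leaves only $O(1/\delta)$ on average. With coordinated offsets, any fixed number $P\geq2$ of planes holds $(\pi P+o(1))/\delta$ satellites, and this value is optimal. Repeating the coordination over many scales gains a power of $\delta$ at every inclination other than polar and equatorial. Mixing inclinations gains a further power that no single-inclination design can match.

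Two gaps remain. The growth exponent lies between $1.075$ and $4/3$ at a nonexceptional common inclination, and between $3/2$ and $2$ for the unrestricted shell. We have not proved that $\cN(\delta)=o(\delta^{-2})$. Our designs also optimize separation alone and need not cover the Earth. Imposing bounds on their service regions would connect the capacity of a shell to the traffic that it can carry.

\end{document}
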